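# Multiple recurrence and convergence along a Hardy sequence of superpolynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Hardy field function $a$ that grows faster than every polynomial and for which $\lfloor a(n)\rfloor$ is good for multiple recurrence and convergence of all orders. This solves a problem of Frantzikinakis. The same holds along the primes. The proof rests on a comparison estimate that is uniform over all measure-preserving systems. This estimate also gives Bourgain's double recurrence theorem, and Szemerédi's theorem with good bounds, along $\lfloor n^c\rfloor$ and $\lfloor p^c\rfloor$ for every non-integer $c>1$.

## 1. Introduction

A *system* $(X,\mu,T)$ is an invertible probability-preserving transformation. Given integers $b_1,\dots,b_k$ and measurable functions with $|f_j|\le1$, put
$$\Phi(m)=\prod_{j=1}^k f_j\circ T^{b_jm}.$$
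The averages $\mathbb E_{1\le m\le M}\Phi(m)$ converge in $L^2$ [HK, Z]. We compare them with
$$\mathbb E_{2\le n\le N}\,\Phi(\lfloor a(n)\rfloor)\qquad\text{and}\qquad \mathbb E_{p\le N}\,\Phi(\lfloor a(p)\rfloor),\tag{1}$$
where $p$ runs over the primes. A *Hardy field* is a field of germs at $+\infty$ of real functions that is closed under differentiation.

### Previous results

For Hardy field functions of polynomial growth, multiple recurrence and mean convergence were established, under natural hypotheses, by Frantzikinakis and Wierdl [FW] and Frantzikinakis [F1]; see also [BMR]. Koutsogiannis and Tsinas [KT] treated the primes.

Frantzikinakis [F2] asked for an example of a Hardy field function $a$ that grows faster than every polynomial and for which $\lfloor a(n)\rfloor$ is good for multiple recurrence and convergence of powers. To my knowledge, only the case $k=1$ has been treated. There Daskalakis, Mirek and Wierdl [DMW] proved pointwise convergence for $a(t)=\exp((\log t)^c)$ with $1<c<8/7$.

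Even for $a(t)=t^c$, pointwise and quantitative results with $k\ge2$ have required $c$ to be close to $1$. Pointwise double recurrence was proved for $c<23/22$ by Daskalakis [D1] and for $c<7/6$ by Fornal and Krause [FoK]. Quantitative Roth and polynomial Szemerédi theorems for $c$ near $1$ are in [D2, M]. For $k=1$, pointwise convergence along $\lfloor p^c\rfloor$ is known for all $c>1$ [Fra].

### New results

**Theorem A.** *There is a real-analytic function $a$ on $(1,\infty)$, lying in a translation-invariant Hardy field, with $a(t)/t^C\to\infty$ for every $C$ and with the following property. For every system and every $\Phi$, both averages in (1) converge in $L^2$ to $\lim_M\mathbb E_{1\le m\le M}\Phi(m)$.*

By Furstenberg's theorem [Fu], the sequences $\lfloor a(n)\rfloor$ and $\lfloor a(p)\rfloor$ are therefore good for multiple recurrence. In particular, every set of integers of positive upper density contains arbitrarily long progressions with common difference of the form $\lfloor a(p)\rfloor$.

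The function is $a(t)=t^{\lambda(\log\log t)}$, where $\lambda\to\infty$ at a rate given by a diagonal argument. The proof does not cover explicit functions such as $t^{\log\log t}$.

**Theorem B.** *Let $a(t)=t^c$ with $c>1$ not an integer, or let $a$ be the function constructed for Theorem A. At almost every point where $\mathbb E_{1\le m\le M}\Phi(m)$ converges, both averages in (1) converge to the same limit.*

By Bourgain's theorem [Bou], the averages (1) therefore converge almost everywhere when $k=2$. With $b_j=j$, the same follows for all $k$ in ergodic distal systems [HSY]. The result for mixing systems announced in [O] transfers in the same way.

Let $r_{k+1}(R)$ be the largest size of a subset of $\{1,\dots,R\}$ with no $(k+1)$-term progression.

**Theorem C.** *Let $k\ge2$ and let $c>1$ be a non-integer. There is $\gamma>0$ such that the following holds for large $M$. If $A\subset\{1,\dots,M\}$ has no $(k+1)$-term progression with difference of the form $\lfloor p^c\rfloor$, then*
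$$|A|/M\le 4r_{k+1}(R)/R,\qquad R=\lfloor\exp((\log M)^\gamma)\rfloor .$$

For some $\gamma'>0$, this gives density at most $\exp(-(\log M)^{\gamma'})$ for three terms [KM], $(\log M)^{-\gamma'}$ for four terms [GT2], and $\exp(-(\log\log M)^{\gamma'})$ in general [LSS2].

### Method

We use the key idea of Wooley and Ziegler [WZ]. They do not prove that their weight is Gowers uniform. They move absolute values inside the average, replace the weight by a majorant, and use the majorant only to force nilpotent structure on the *functions*. The weight is then tested against nilsequences alone. This suits our problem, since the normalized indicator of $\{\lfloor n^c\rfloor\}$ has unbounded $U^2$ norm when $c>2$.

We make this scheme uniform over all systems, which is what allows the exponent $c$ to drift to infinity. Taylor expansion and PET induction, as in [F1, Be], control the functions only at small scales. Lemma 3 lifts that control to the global scale. It combines the dual-difference interchange of Peluse and Prendiville [PP] with an induction inspired by the seminorm smoothing of Frantzikinakis and Kuca [FK]. Comparing two counts by way of nilsequences is also the strategy of [PSS, AS].

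## 2. The comparison theorem

Write $[L]=\{0,\dots,L-1\}$, $e(x)=e^{2\pi ix}$, and $\Lambda$ for the von Mangoldt function. Put $\Theta=t\,\frac{d}{dt}$ and $(z)_i=z(z-1)\cdots(z-i+1)$, so that $(\Theta)_i\phi=t^i\phi^{(i)}$.

Consider pairs $(N,a)$ with $a$ smooth on $[N,2N]$. Put $M=a(N)$. For a real polynomial $Q(y)=\sum_j q_jy^j$, put $\|Q\|=\max_{j\ge1}|q_j|M^j$.

A set $\mathcal A$ of such pairs is *regular* if there are an integer $d\ge2$ and $\kappa>0$ such that the following hold, uniformly for $(N,a)\in\mathcal A$ and $t\in[N,2N]$.

**(R1)** $N\le M\le N^{d-\kappa}$, $\ a'(t)\asymp M/N$, and $a^{(i)}(t)\ll_i MN^{-i}$ for all $i\ge0$.

**(R2)** If $r\ge1$, $\deg Q\le r$, and $N$ is large in terms of $r$, then
$$\max_{0\le l<r}\big|\Theta^l(\Theta)_d^2(Q\circ a)(t)\big|\gg_r(\log N)^{-2}\|Q\|.$$

For a fixed non-integer $c>1$, the pairs $(N,t^c)$ form a regular set with $d=\lceil c\rceil$. Indeed, $\Theta^l(\Theta)_d^2\,t^{jc}=(jc)^l(jc)_d^2\,t^{jc}$, and $(jc)_d>0$ for $j\ge1$. So (R2) follows by inverting a Vandermonde matrix.

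For $w\in\{1,\Lambda\}$ and an interval $I$, put
$$\mathcal D(I)=\sum_{n\in I}w(n)\Phi(\lfloor a(n)\rfloor)-\int_I\Phi(\lfloor a(t)\rfloor)\,dt .$$

**Theorem D.** *Let $\mathcal A$ be regular and let $b$ be a positive integer. There are $\gamma>0$ and $N_0$ such that*
$$\|\mathcal D(I)\|_{L^1(\mu)}\le N\exp(-(\log N)^\gamma)$$
*for all $(N,a)\in\mathcal A$ with $N\ge N_0$, all intervals $I\subset[N,2N]$, both weights $w$, all systems, and all $\Phi$ with $\max_j|b_j|\le b$.*

We prove this in Sections 3–5. There $N$ is large, and all constants are uniform over $\mathcal A$.

## 3. Control by a global Gowers norm

Fix $k\ge1$ and an integer $Y\asymp M$. Give $\mathbb T=\mathbb R/Y\mathbb Z$ its Haar probability measure. For a tuple $\mathbf f=(f_0,\dots,f_k)$ of functions on $\mathbb T$, put
$$\mathcal C_{\mathbf f}(y)=\int_{\mathbb T}\prod_{j=0}^kf_j(x+jy)\,dx,\qquad \mathcal L(\mathbf f)=\mathbb E_{N\le n\le2N}|\mathcal C_{\mathbf f}(a(n))|.$$

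Let $\Delta_uf(x)=f(x+u)\overline{f(x)}$ and $\Delta_{\mathbf u}=\Delta_{u_1}\cdots\Delta_{u_s}$. Suppose each $\rho_i$ is the law of the difference of two independent, identically distributed variables. Define
$$[f]_{\rho_1,\dots,\rho_s}=\mathbb E_{u_i\sim\rho_i}\int\Delta_{\mathbf u}f .$$
This is the $2^s$-th power of a translation-invariant box seminorm, and it is symmetric in the $\rho_i$. Moreover,
$$[f]_{\boldsymbol\rho,\boldsymbol\rho'}=\mathbb E_{\mathbf u\sim\boldsymbol\rho}[\Delta_{\mathbf u}f]_{\boldsymbol\rho'},\qquad [f]_\rho=\sum_{\xi\in Y^{-1}\mathbb Z}|\hat f(\xi)|^2\hat\rho(\xi).\tag{2}$$

A subscript $H$ stands for the centred Gaussian $\mu_H$ of variance $H^2$, and $\infty$ stands for Haar measure. By (2), $[f]_{H_1,\dots,H_s}$ is nonincreasing in each $H_i$. Also $[f]_{\mathbf H}^2\le[f]_{\mathbf H,H'}$ for every $H'$, so lists can be lengthened at polynomial cost.

We use the box Cauchy–Schwarz inequality. If $u_1,\dots,u_s$ are independent, $|B_i|\le1$, and $B_i$ does not depend on $u_i$, then
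$$\Big|\mathbb E_{\mathbf u}G(\mathbf u)\prod_iB_i(\mathbf u)\Big|^{2^s}\le\mathbb E_{\mathbf u^0,\mathbf u^1}\prod_{\omega\in\{0,1\}^s}\mathrm{conj}^{\,s-|\omega|}\,G(u_1^{\omega_1},\dots,u_s^{\omega_s}).\tag{3}$$

Call $f$ *$H$-slow* if $|f|\le1$ and $f$ is $H^{-1}$-Lipschitz. Bounded products of $H$-slow functions are $H$-slow after division by a constant. We absorb such constants without comment.

A class of tuples is *controlled by* the list $\mathbf H$ if there are constants $B\ge1$ and $\sigma>0$ such that, throughout the class,
$$\mathcal L(\mathbf f)^B\ll[f_j]_{\mathbf H}+N^{-\sigma}\qquad(0\le j\le k).$$
It is *controlled at scale $H$* if it is controlled by a list $(H,\dots,H)$ of bounded length. No constant will depend on $H$.

**Lemma 1.** *Let $L$ be a large integer. Let $P$ be a real polynomial of degree $\ell\ge1$ such that $\beta=P^{(\ell)}$ satisfies $|\beta|\asymp HL^{-1/4}$. Put $H^*=HL^{1/4}$. For every $H$-slow tuple and every $j$,*
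$$\big(\mathbb E_{h\in[L]}|\mathcal C_{\mathbf f}(P(h))|\big)^B\ll[f_j]_{H^*,\dots,H^*}+L^{-1/8},$$
*where $B$ and the length of the list depend only on $k$ and $\ell$.*

*Proof.* Let $\delta$ be the average on the left. We may assume $\delta\ge L^{-1/(8B)}$ with $B$ large. Then every quantity $O(\delta^{-O(1)})$ below is at most $L^{1/8}$. Write $\nabla P(h)=P(h+1)-P(h)$. We consider inequalities
$$\mathcal E=\mathbb E_{h\in[L]}\Big|\int\prod_{i=1}^ng_i(x+R_i(h))\,dx\Big|\gg\delta^{O(1)}\tag{4}$$
with the following properties:

- $|g_i|\le1$, and $g_1$ is a translate of $f_j$;
- each $R_i$ is a combination of $P,\nabla P,\dots,\nabla^\ell P$ with integer coefficients $O(\delta^{-O(1)})$;
- $R_1$ is nonconstant and of maximal degree, and $R_1-R_i$ is nonconstant for $i\ne1$.

Initially this holds, after reordering, for the polynomials $(i-j')P$ with any fixed $j'\ne j$.

Suppose $\deg R_1\ge2$. Among the nonconstant $R_i$ of least degree, choose $R_*$ with leading term different from that of $R_1$. If this is impossible, all nonconstant $R_i$ have the same leading term, and we take $R_*=R_1$.

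Replace the absolute value in (4) by a unimodular weight. Apply Cauchy–Schwarz in $x$ to remove the factors with $R_i$ constant. Then apply van der Corput's inequality with shifts up to a large multiple of $\mathcal E^{-2}$. We obtain an integer $u\ll\mathcal E^{-2}$, which can be chosen to avoid any $O(1)$ given values, such that the average (4) is $\gg\mathcal E^2$ for the family
$$R_i(h+u)-R_*(h),\qquad R_i(h)-R_*(h)\qquad(R_i\text{ nonconstant}).$$

Take $R_1(h+u)-R_*(h)$ as the new first polynomial. It is nonconstant and of maximal degree if $u\ne0$. For each $i$, the difference $R_1(h+u)-R_i(h)$ is constant for at most one $u$. Translation by $u$ is the operator $(1+\nabla)^u$. So all three properties persist.

The vector counting distinct leading coefficients in degrees $\ell,\ell-1,\dots,1$ has decreased lexicographically, and $n$ has at most doubled. By well-founded induction, we reach $\deg R_1=1$ in $O_{k,\ell}(1)$ steps.

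After translating $x$ and the $g_i$, we now have $R_i(h)=\beta m_ih$ with integers $m_i$, where $m_1=0$ and $1\le|m_i|\le L^{1/8}$ for $i\ge2$. Again replace the absolute value by a unimodular weight, and substitute
$$h\mapsto h+\sum_{i\ge2}h_i,\qquad x\mapsto x+z-\beta\sum_{i\ge2}m_ih_i.\tag{5}$$
Average over $z\in\mathbb T$ and $h_i\in[\lfloor L^{3/4}\rfloor]$. The error is $O(L^{-1/4})$. The weight does not depend on $z$, and the factor $g_i$ does not depend on $h_i$. Hence (3) gives
$$\delta^{O(1)}\ll[f_j]_{\infty,\rho_2,\dots,\rho_n},$$
where $\rho_i$ is the law of $\beta m_i(h_i-h_i')$.

Let $g$ be $H$-slow, and let $c_0>0$ be a small constant. We split the sum for $[g]_{\rho_i}$ in (2) into three ranges.

- If $|\xi|\le1/H^*$, then $\hat\rho_i(\xi)\le1\ll\hat\mu_{H^*}(\xi)$.
- If $1/H^*<|\xi|\le c_0L^{1/8}/H$, then $|\beta m_i\xi|\le1/2$, so $\hat\rho_i(\xi)\ll(L^{3/4}|\beta|/H^*)^{-2}\ll L^{-1/2}$.
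- The remaining frequencies contribute $O(L^{-1/4})$, because $\sum_\xi\xi^2|\hat g(\xi)|^2\ll H^{-2}$.

Thus $[g]_{\rho_i}\ll[g]_{H^*}+L^{-1/4}$. Using (2), replace each $\rho_i$ in turn by $H^*$. Finally, replace $\infty$ by $H^*$ by monotonicity. ∎

**Lemma 2.** *There is $\sigma_0>0$ such that $H$-slow tuples are controlled at scale $HN^{2\sigma_0}$ if $1\le H\le MN^{-1/2}$, and at scale $\infty$ if $H>MN^{-1/2}$.*

*Proof.* In the first case, put $L=\lceil N^{8\sigma_0}\rceil$ with $\sigma_0$ small in terms of $d$ and $\kappa$. Let $n_0\in[N,2N]$ be an integer. By (R1), and (R2) with $Q(y)=y$, there is $\ell\in[d,2d]$ with
$$MN^{-\ell}(\log N)^{-2}\ll|a^{(\ell)}(n_0)|\ll N^{-\kappa}.$$
Choose an integer $q\ge1$ with $|a^{(\ell)}(n_0)|q^\ell\asymp HL^{-1/4}$. Then $M(q/N)^\ell\ll H(\log N)^2$, and so $q/N\ll N^{-1/(5d)}$.

On the block $n_0+[qL]$, the Taylor polynomial of $a$ of degree $\ell$ at $n_0$ has error
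$$\ll M(qL/N)^{\ell+1}\ll H(\log N)^2L^{2d+1}N^{-1/(5d)}\ll H/L .$$
Replacing $a$ by this polynomial changes $\mathcal C_{\mathbf f}(a(n))$ by $O(1/L)$. The block is a union of $q$ progressions of step $q$ and length $L$, and Lemma 1 applies to each. Successive blocks cover all but $O(LN^{1-1/(5d)})$ of the integers in $[N,2N]$. Averaging proves the first assertion.

In the second case, $t\mapsto\mathcal C_{\mathbf f}(a(t))$ is $O(N^{-1/2})$-Lipschitz. Since $a'\asymp M/N$ and $Y\asymp M$,
$$\mathcal L(\mathbf f)\ll\int_{\mathbb T}|\mathcal C_{\mathbf f}(y)|\,dy+N^{-1/2}.$$
Use (5) with $\beta=1$, integer slopes, and all variables Haar distributed on $\mathbb T$. By (3), the $2^{k+1}$-th power of the integral is at most $[f_j]_{\infty,\dots,\infty}$, with $k+1$ entries. ∎

**Lemma 3.** *Let $H\ge N^{\sigma_0}$ and $H^*\le\infty$. Suppose that $1$-slow tuples are controlled at scale $H$, and that $HN^{-\sigma_0}$-slow tuples are controlled at scale $H^*$. Then $1$-slow tuples are controlled at scale $H^*$.*

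*Proof.* For $J\subset\{0,\dots,k\}$, let $\mathcal F_J$ be the class of $1$-slow tuples in which $f_i$ is $H$-slow for all $i\notin J$. We show by induction on $|J|$ that $\mathcal F_J$ is controlled at scale $H^*$.

Suppose $J\subset\{j\}$, and put $H'=HN^{-\sigma_0}$. Replace $f_j$ by $f_j*\mu_{H'}$. This changes $\mathcal C_{\mathbf f}$ by $O(H'/H)$, because the convolution can be moved onto the product of the other factors. The new tuple is $H'$-slow, and convolution does not increase box seminorms. So the second hypothesis gives the claim.

Now let $|J|\ge2$. Let $\mathbf H_{p,q}$ be the list with $p$ entries $H$ and $q$ entries $H^*$. By the first hypothesis, some $\mathbf H_{p,0}$ controls $\mathcal F_J$. It suffices to show that control by $\mathbf H_{p,q}$ with $p\ge1$ implies control by $\mathbf H_{p-1,q+O(1)}$.

Fix an index $m$, and choose $j\in J\setminus\{m\}$. For suitable unimodular $\epsilon_n$ we have $\mathcal L(\mathbf f)=\int f_jF$, where
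$$F=\mathbb E_nG_n,\qquad G_n(x)=\epsilon_n\prod_{i\ne j}f_i\big(x+(i-j)a(n)\big).$$
Replacing $f_j$ by $\overline F$ gives a tuple in $\mathcal F_J$ on which $\mathcal L$ is at least $\|F\|_2^2\ge\mathcal L(\mathbf f)^2$. Put $\mathbf H=\mathbf H_{p-1,q}$, and let $s$ be its length. Then
$$\mathcal L(\mathbf f)^{2B}\ll[F]_{\mathbf H,H}+N^{-\sigma}.$$
Moreover,
$$[F]_{\mathbf H,H}=\mathbb E_{\mathbf u\sim\mathbf H}\int\Delta_{\mathbf u}F\cdot\phi_{\mathbf u},\qquad \phi_{\mathbf u}=\overline{\Delta_{\mathbf u}F}*\mu_H,$$
and each $\phi_{\mathbf u}$ is $H$-slow.

Expand the single factor $F(x+u_1+\dots+u_s)$ of $\Delta_{\mathbf u}F(x)$ as an average over $n$. Every other factor of $\Delta_{\mathbf u}F(x)$ omits some $u_i$. Apply (3) for fixed $x$ and $n$, average using Jensen's inequality, and translate $x$ by $\sum_iu_i^0$. This gives
$$[F]_{\mathbf H,H}^{2^s}\le\mathbb E_{\mathbf u^0,\mathbf u^1\sim\mathbf H}\,\mathbb E_n\Big|\int\Delta_{\mathbf u^1-\mathbf u^0}G_n\cdot\phi_{\mathbf u^0,\mathbf u^1}\Big| .$$
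Here $\phi_{\mathbf u^0,\mathbf u^1}$ is a product of $2^s$ $H$-slow functions, and it does not depend on $n$.

The inner average is the value of $\mathcal L$ on the tuple with $j$-th entry $\phi_{\mathbf u^0,\mathbf u^1}$ and other entries $\Delta_{\mathbf u^1-\mathbf u^0}f_i$. This tuple lies in $\mathcal F_{J\setminus\{j\}}$. By the induction hypothesis, Jensen's inequality and (2),
$$\mathcal L(\mathbf f)^{B'}\ll[f_m]_{\sqrt2\,\mathbf H,H^*,\dots,H^*}+N^{-\sigma'}.$$
By monotonicity we may replace $\sqrt2\,\mathbf H$ by $\mathbf H$. Since $m$ was arbitrary, this is the required control. ∎

For functions on $\mathbb Z/Y\mathbb Z$, write likewise $\mathcal C_{\mathbf f}(m)=\mathbb E_x\prod_jf_j(x+jm)$.

**Proposition 4.** *There are $s$, $B$ and $\sigma>0$ such that, for all $1$-bounded $f_0,\dots,f_k$ on $\mathbb Z/Y\mathbb Z$ and all $j$,*
$$\big(\mathbb E_{N\le n\le2N}|\mathcal C_{\mathbf f}(\lfloor a(n)\rfloor)|\big)^B\ll\|f_j\|_{U^s(\mathbb Z/Y\mathbb Z)}+N^{-\sigma}.$$

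*Proof.* By Lemma 2, $1$-slow tuples on $\mathbb T$ are controlled at scale $N^{2\sigma_0}$. Lemmas 2 and 3 turn control at scale $H$ into control at scale $HN^{\sigma_0}$ or $\infty$. After $O(d/\sigma_0)$ steps we have control at scale $\infty$.

Fix a Lipschitz function $0\le\chi\le1$, supported in $[-\frac1{10},\frac1{10}]$ and equal to $1$ on $[-\frac1{20},\frac1{20}]$. For $v\in\frac1{40k}[40k]$, define functions on $\mathbb T$ by
$$f_j^v(x)=\sum_{m\in\mathbb Z}f_j(m)\chi(x-m-jv).$$
If $y=m+v+\vartheta$ with $m\in\mathbb Z$ and $0\le\vartheta<1/(40k)$, then
$$\mathcal C_{\mathbf f^v}(y)=\mathcal C_{\mathbf f}(m)\int_{\mathbb R}\prod_j\chi(z+j\vartheta)\,dz .$$
The integral is at least $1/20$. Hence $|\mathcal C_{\mathbf f}(\lfloor y\rfloor)|\le20\sum_v|\mathcal C_{\mathbf f^v}(y)|$ for all real $y$.

If all vertices of a parallelepiped lie within $1/10$ of integers, those integers also form a parallelepiped. So $[f_j^v]_{\infty,\dots,\infty}$, with $s$ entries, is a constant multiple of $\|f_j\|_{U^s}^{2^s}$. The proposition follows. ∎

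## 4. Testing against nilsequences

We use the terminology of [GT1, Len] for nilmanifolds $G/\Gamma$, with $G$ connected and simply connected. Let $G_{(i)}$ denote the lower central series.

Let $\gamma>0$ be a small parameter. A quantity is *tame* if it is at most $\exp((\log N)^{O(\gamma)})$. The letter $K$ denotes a tame quantity that may change from line to line. A nilmanifold is *tame* if it has bounded degree, dimension at most $(\log N)^{O(\gamma)}$, and tame complexity. A *tame nilsequence* is a sequence $F(g(m)\Gamma)$ on a tame nilmanifold, with $g$ polynomial, $|F|\le1$, and $F$ of tame Lipschitz norm.

The constants in $O(\gamma)$ never depend on $\gamma$, and the argument has boundedly many steps. So we may fix $\gamma$ at the end, small enough that every tame quantity that occurs is at most $\exp((\log N)^{1/10})$.

We use four known results, stated in this language.

**(I) Inverse theorem** [LSS1, Theorem 1.2]. If $|f|\le1$ and $\|f\|_{U^s[L]}\ge1/K$, then $|\mathbb E_{m\in[L]}f(m)\psi(m)|\ge1/K$ for some tame nilsequence $\psi$.

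**(II) Step reduction** [Len, Theorem 4]. Let $G/\Gamma$ be tame of step $s$. Let $F$ have tame Lipschitz norm and a nonzero vertical frequency $\xi$ of tame size, meaning that $F(zx)=e(\xi(z))F(x)$ for $z\in G_{(s)}$. Let $g:\mathbb Z^n\to G$ be polynomial, with $n$ bounded. Suppose
$$\big|\mathbb E_{\mathbf h\in[L_1]\times\dots\times[L_n]}F(g(\mathbf h)\Gamma)\big|\ge1/K .$$
Then either $\min_iL_i\le K$, or there are horizontal characters $\pi_i:G\to\mathbb R$ of tame size such that:

- $\xi$ vanishes on $G'_{(s)}$, where $G'=\bigcap_i\ker\pi_i$;
- the coefficient of each nonconstant monomial $\mathbf h^{\mathbf j}$ in each $\pi_i\circ g$ is within $K\mathbf L^{-\mathbf j}$ of an integer.

Leng uses the binomial basis. The monomial form follows on multiplying the characters by a bounded integer.

**(III) Standard operations** ([Len, Appendices A and B], quantifying [GT1]). Tameness of nilmanifolds and of Lipschitz norms is preserved by:

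- bounded products, and left translation by an element of tame size;
- changing to a Mal'cev basis adapted to the lower central series;
- passing to the joint kernel of horizontal characters of tame size;
- taking the quotient by the last term of the lower central series.

Every element of $G$ is an element of tame size times an element of $\Gamma$. A function of tame Lipschitz norm is uniformly within $1/K$ of a sum of tamely many functions, each with a tame vertical frequency and tame Lipschitz norm.

**(IV) Primes in short intervals** [R]. For intervals $I\subset[N,2N]$ with $|I|\ge N^{9/10}$,
$$\sum_{n\in I}\Lambda(n)=|I|\big(1+O(\exp(-(\log N)^{1/6}))\big).$$

A *curve of degree $r$* is a map $g:\mathbb R\to G$ such that $\log g$ is a polynomial of degree at most $r$. Its *velocity* is $\dot gg^{-1}$, measured in the Mal'cev basis. Composing such a curve with a real polynomial of bounded degree gives a polynomial sequence, adapted to the lower central series with each term repeated boundedly often.

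**Lemma 5.** *Given $s\ge0$ and $r\ge1$, fix any sufficiently small $\eta>0$. Let $I\subset[N,2N]$ be an interval with $N^{1-\eta}\le|I|\le2N^{1-\eta}$. Let $G/\Gamma$ be tame of step at most $s$, and let $F$ be $1$-bounded with tame Lipschitz norm. Let $g$ be a curve of degree $r$ whose velocity is tame within distance $1$ of $a(I)$. Put $\Psi(t)=F(g(a(t))\Gamma)$. Then, for any tame $K$,*
$$\Big|\sum_{n\in I}w(n)\Psi(n)-\int_I\Psi\Big|<|I|/K.\tag{6}$$

*Proof.* We induct on $s$. If $s=0$, then $\Psi$ is constant, and the claim is trivial or follows from (IV).

Let $s\ge1$ and suppose (6) fails. By (III), we may assume that $F$ has a tame vertical frequency $\xi$ on $G_{(s)}$. We first find horizontal characters $\pi_i$ of tame size, with joint kernel $G'$, such that
$$\xi(G'_{(s)})=0,\qquad\|\pi_i\circ g\|\le N^{(2d+r+1)\eta}.\tag{7}$$
If $\xi=0$, the empty family will do. So assume $\xi\ne0$.

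*Step 1: removing the weight.* We claim that one of the following holds.

(a) There is a progression $t_0+m[L]\subset I$, with $t_0$ real, $1\le m\le N^{3\eta}$ and $mL\ge|I|/K$, such that $|\mathbb E_{h\in[L]}\Psi(t_0+mh)|\ge1/K$.

(b) There are intervals $A=m_0+[L_1]$ and $B=n_0+[L_2]$, with $AB\subset I$, $\ m_0,n_0\ge N^{3\eta}$ and $L_1/m_0,\,L_2/n_0\ge N^{-\eta}/K$, such that
$$\mathbb E_{m,m'\in A}\,\mathbb E_{n,n'\in B}\,\Psi(mn)\overline{\Psi(m'n)\Psi(mn')}\Psi(m'n')\ge1/K .$$

The sum or the integral in (6) has modulus at least $|I|/K$. The integral is an average of sums over translates of $\mathbb Z$. So (a) holds with $m=1$, unless $w=\Lambda$ and the sum is large.

In that case put $U=N^{3\eta}$. On $I$, Vaughan's identity reads
$$\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1),$$
where $\mu$ is the Möbius function. Each term is a convolution of two sequences bounded by $\log 2N$. Split the middle term according to whether its first variable is at most $U$. If a part with first variable at most $U$ contributes at least $|I|/K$, then partial summation and the pigeonhole principle give (a).

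Otherwise there are $1$-bounded $\alpha_m,\beta_n$ with
$$\Big|\sum_{m,n>U,\ mn\in I}\alpha_m\beta_n\Psi(mn)\Big|\ge|I|/K .$$
Cut both variables at the points $U(1+\rho)^i$, where $\rho=N^{-\eta}/K'$ and $K'$ is a sufficiently large tame quantity. By Dirichlet's divisor estimate, the boxes whose products straddle an endpoint of $I$ contribute $O(\rho N\log N)$, and the boxes with all products in $I$ contain $O(|I|\log N)$ points in total. So on one box with $AB\subset I$, the average of $\alpha_m\beta_n\Psi(mn)$ has modulus at least $1/K$. Now (3) gives (b).

*Step 2: proof of (7).* Let $\pi$ be any horizontal character of tame size, and put $Q=\pi\circ g$. By the velocity bound, $|Q'|\le K$ on $a(I)$. This is an interval of length $\gg MN^{-\eta}$ inside $[0,O(M)]$. Polynomial interpolation gives
$$\|Q\|\le KMN^{r\eta}\le N^{d-\kappa/2}.\tag{8}$$

In case (b), put $t_0=m_0n_0$. In both cases, let $P$ be the Taylor polynomial of $a$ at $t_0$ of degree $\lceil(d+1)/\eta\rceil+2d+r$. Then $|a-P|\ll1/N$ on $I$. By the velocity bound, we may replace $a$ by $P$ in (a) or (b).

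In case (a), apply (II) to $h\mapsto g(P(t_0+mh))$. This gives characters satisfying the first part of (7). Let $\pi$ be one of them, and put $Q=\pi\circ g$ and $\phi=Q\circ a$. For $d\le j<2d+r$, the coefficient of $h^j$ in $Q(P(t_0+mh))$ is $m^j\phi^{(j)}(t_0)/j!$. By (R1) and (8), this is $o(1)$ if $\eta$ is small enough. Its nearest integer is therefore $0$, and (II) gives
$$|(\Theta)_j\phi(t_0)|\le KN^{j\eta}\qquad(d\le j<2d+r).$$
These polynomials $(z)_j$ span all multiples of $(z)_d$ of degree less than $2d+r$. In particular, their span contains $z^l(z)_d^2$ for $l<r$. So (R2) gives the second part of (7).

In case (b), apply (II) on $G^4$, in four variables, with vertical frequency $(\xi,-\xi,-\xi,\xi)$. Let $\pi_i$ be the first components of the resulting characters. The joint kernel in $G^4$ contains $G'\times\{1\}^3$, so $\xi(G'_{(s)})=0$.

Put $Q=\pi_i\circ g$ and $\phi=Q\circ a$, and write $m=m_0+x$, $n=n_0+y$. A monomial $x^dy^j$ with $j\ge1$ arises only from the first of the four factors. For $d\le j<d+r$, its coefficient is
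$$\frac{(\Theta)_d(\Theta)_j\phi(t_0)}{d!\,j!\,m_0^d\,n_0^j}\ll\|Q\|N^{-d}=o(1).$$
Hence (II) gives $|(\Theta)_d(\Theta)_j\phi(t_0)|\le KN^{(d+j)\eta}$. These polynomials $(z)_d(z)_j$ have the same span as $z^l(z)_d^2$, $l<r$. Again (R2) gives (7).

*Step 3: lowering the step.* Put $\eta'=(2d+r+2)\eta$. Partition $I$ into intervals with lengths in $[N^{1-\eta'},2N^{1-\eta'}]$. Then (6) fails on one of them, say $J$. Fix $y_0\in a(J)$, and write $g(y_0)=g_0g_1$ with $g_0$ of tame size and $g_1\in\Gamma$.

We may assume that the $\pi_i$ are linearly independent. By Cramer's rule, there are Lie algebra elements $Z_j$ of tame size with $\pi_i(\exp Z_j)=\delta_{ij}$. With $Q_i=\pi_i\circ g$, put
$$\varepsilon(y)=\exp\sum_i\big(Q_i(y)-Q_i(y_0)\big)Z_i,\qquad \tilde g(y)=g_0^{-1}\varepsilon(y)^{-1}g(y)g_1^{-1}.$$
Then $\tilde g$ takes values in $G'$. By the Baker–Campbell–Hausdorff formula, it is a curve of degree $sr$.

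Within distance $1$ of $a(J)$, (7) gives $Q_i(y)-Q_i(y_0)\ll N^{-\eta}$ and $Q_i'\ll1$. So in that range $\tilde g$ has tame velocity, and
$$F(g(y)\Gamma)=F(g_0\tilde g(y)\Gamma)+O(KN^{-\eta}).$$
By (7), the function $x\mapsto F(g_0x\Gamma)$ on $G'$ is invariant under $G'_{(s)}$. By (III), it descends to a function of tame Lipschitz norm on a tame nilmanifold of step at most $s-1$. The failure of (6) on $J$ now contradicts the induction hypothesis for $(s-1,sr,\eta')$. ∎

**Proposition 6.** *For every tame nilsequence $\psi$, every interval $I\subset[N,2N]$ and every tame $K$,*
$$\Big|\sum_{n\in I}w(n)\psi(\lfloor a(n)\rfloor)-\int_I\psi(\lfloor a(t)\rfloor)\,dt\Big|<N/K .$$

*Proof.* We lift $\psi(m)=F(g(m)\Gamma)$ to a flow of bounded velocity, adapting the usual linearization of polynomial orbits [Lei].

Let the filtration $(G_j)$ have degree $s$ and Mal'cev basis $(X_i)$. Let $d_i$ be the largest $j$ with $X_i\in\log G_j$. By [GT1, Section 6], the polynomial sequences extend to a group $\mathcal P$ of maps
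$$p(y)=\prod_i\exp(u_i(y)X_i),\qquad u_i\in\mathbb R[y],\quad\deg u_i\le d_i .$$
Define
$$\hat G=\mathcal P\rtimes\{\tau^u:u\in\mathbb R\},\qquad\tau^up\tau^{-u}=p(\cdot+u),\qquad\hat\Gamma=\{\tau^np:n\in\mathbb Z,\ p(\mathbb Z)\subset\Gamma\}.$$

Take $\log\tau$, followed by the elements $\binom yjX_i$ with $0\le j\le d_i$, ordered by increasing $i$ and then decreasing $j$. This is a Mal'cev basis for $\hat G/\hat\Gamma$, with rational structure constants of tame height. Assigning these elements the weights $1$ and $2d_i-j$ shows that $\hat G$ has step at most $2s$. So $\hat G/\hat\Gamma$ is tame, by (III).

Let $K'$ be a large tame quantity. Let $0\le\chi\le1$ be $1$-periodic and $O(K')$-Lipschitz, vanishing near $\mathbb Z$ and equal to $1$ at distance at least $1/K'$ from $\mathbb Z$. Define
$$\hat F(\tau^up\hat\Gamma)=\chi(u)F(p(0)\Gamma)\qquad(0\le u<1).$$
For $Z\in\log\mathcal P$, left multiplication by $\exp Z$ fixes $u$ and multiplies $p(0)$ on the left by $\exp Z(-u)$. Left multiplication by a small power of $\tau$ changes only $u$. Hence $\hat F$ has tame Lipschitz norm.

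The curve $y\mapsto\tau^yg$ has degree $2s$ and constant velocity $\log\tau$. It satisfies
$$\hat F(\tau^yg\hat\Gamma)=\chi(y)\psi(\lfloor y\rfloor).$$
Split $I$ into short intervals and apply Lemma 5; if $|I|<N^{1-\eta}$, use the trivial bound. The discrepancy for $\chi(y)\psi(\lfloor y\rfloor)$ is then $O(N/K')$.

Finally, (R1) gives $\int_N^{2N}(1-\chi)(a(t))\,dt\ll N/K'$. Lemma 5 on $\mathbb R/\mathbb Z$ gives the same bound for $\sum_{N\le n\le2N}w(n)(1-\chi)(a(n))$. So removing $\chi$ costs $O(N/K')$. ∎

## 5. Proof of Theorem D

Put $k=2b$ and $M_1=\lceil M\rceil$. Choose a prime $Y\asymp M$ with $Y>M_1+ka(2N)$. Define
$$\theta(m)=\frac1N\Big(\sum_{n\in I,\ \lfloor a(n)\rfloor=m}w(n)-\big|\{t\in I:\lfloor a(t)\rfloor=m\}\big|\Big),\qquad\mathcal B(\mathbf f)=\sum_m\theta(m)\mathcal C_{\mathbf f}(m).$$
We claim that all $1$-bounded tuples on $\mathbb Z/Y\mathbb Z$ satisfy
$$|\mathcal B(\mathbf f)|<\exp(-(\log N)^\gamma).\tag{9}$$

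Majorizing the weight gives
$$|\mathcal B(\mathbf f)|\ll(\log N)\,\mathbb E_{N\le n\le2N}|\mathcal C_{\mathbf f}(\lfloor a(n)\rfloor)|+\mathbb E_{m\in\mathbb Z/Y\mathbb Z}|\mathcal C_{\mathbf f}(m)|.$$
The last term is at most $\|f_j\|_{U^{k+1}}$, by the Cauchy–Schwarz argument used in Lemma 2. So by Proposition 4 there is a bounded $s$ such that
$$|\mathcal B(\mathbf f)|\ge1/K\quad\Longrightarrow\quad\|f_j\|_{U^s}\ge1/K\ \text{ for all }j.\tag{10}$$

Suppose (9) fails, and fix $j$. Write $\mathcal B(\mathbf f)=\mathbb E\,f_jF$, where
$$F(x)=\sum_m\theta(m)\prod_{i\ne j}f_i(x+(i-j)m).$$
By Chebyshev's bound, $|F|\ll1$. Replacing $f_j$ by $\overline F$ gives $\mathcal B=\mathbb E|F|^2\ge1/K$. So $\|F\|_{U^s}\ge1/K$, by (10).

Cut $[Y]$ into boundedly many intervals of length at most $Y/4$. For functions supported on one of these, the cyclic and interval Gowers norms are comparable. By the triangle inequality and (I), there are an interval $I_j$ and a tame nilsequence $\psi_j$ with $|\mathbb E\,\psi_j1_{I_j}F|\ge1/K$. Thus we may replace $f_j$ by $\psi_j1_{I_j}$ and keep $|\mathcal B|\ge1/K$. Do this for $j=0,\dots,k$ in turn.

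Now fix a suitable $x\in[Y]$, and fix the boundedly many integer parts $l_j$ of $(x+jm)/Y$. We obtain an interval $J$ with
$$\Big|\sum_{m\in J}\theta(m)\prod_j\psi_j(x+jm-l_jY)\Big|\ge1/K .$$
The product is a tame nilsequence in $m$, and $\{t\in I:\lfloor a(t)\rfloor\in J\}$ is an interval. This contradicts Proposition 6 and proves (9).

We finish with Calderón's transference argument. By duality, after merging equal $b_j$ and composing the $m$-th term with $T^{bm}$, there are $1$-bounded $g_0,\dots,g_k$ on $X$ with
$$N^{-1}\|\mathcal D(I)\|_1=\sum_m\theta(m)\int\prod_{j=0}^kg_j(T^{jm}x)\,d\mu(x).$$
Replace $x$ by $T^lx$ and average over $l\in[M_1]$. For fixed $x$, put $f_j(l)=g_j(T^lx)$ on $[Y]$, and restrict $f_0$ to $[M_1]$. There is no wraparound, so the integrand is $(Y/M_1)\mathcal B(\mathbf f)$. Now (9) proves Theorem D, after decreasing $\gamma$. ∎

## 6. Convergence, and Theorem C

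**Lemma 7.** *Let $a$ be eventually increasing and convex, with $a'\to\infty$. Fix $\Phi$. Suppose that $\|\mathcal D(I)\|_1\le N(\log N)^{-2}$ for both weights, all large $N$, and all intervals $I\subset[N,2N]$. Then the convergence assertions of Theorems A and B hold for $a$ and $\Phi$.*

*Proof.* Dyadic summation gives $\|N^{-1}\mathcal D([2,N])\|_1\ll(\log N)^{-2}$. This is summable along $N=(1+\epsilon)^i$. So $N^{-1}\mathcal D([2,N])\to0$ almost everywhere along that sequence. Between large consecutive terms, this quantity changes by $O(\epsilon)$, by the prime number theorem. Letting $\epsilon\to0$ shows that it tends to $0$ almost everywhere. It is bounded, so it also tends to $0$ in $L^2$.

By convexity, the weights $|\{t\in[2,N]:\lfloor a(t)\rfloor=m\}|$ are nonincreasing in $m$ from some fixed point on. By partial summation, $N^{-1}\int_2^N\Phi(\lfloor a(t)\rfloor)\,dt$ is therefore within $O(1/N)$ of a convex combination of the averages $\mathbb E_{1\le m\le M}\Phi(m)$. The coefficient of each fixed average tends to $0$. So the integral inherits the convergence of these averages, both in $L^2$ and at any given point.

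Finally, $\mathbb E_{n\le N}\Lambda(n)z_n-\mathbb E_{p\le N}z_p\to0$ uniformly over $1$-bounded sequences $(z_n)$. ∎

Together with Theorem D, this proves Theorem B for $a(t)=t^c$.

*Proof of Theorem C.* Suppose $\alpha=|A|/M>4r_{k+1}(R)/R$. We use Varnavides' averaging argument. Consider the progressions $x+u\{1,\dots,R\}$ with $-M<x\le M$ and $1\le u\le M/R$. The mean density of $A$ in them is $\alpha/2$. So a proportion at least $\alpha/4$ of them have density greater than $\alpha/4$, and each of these contains a $(k+1)$-term progression in $A$.

A given $(k+1)$-term progression arises from at most $R^2$ pairs $(x,u)$. Since $\alpha\ge1/R$, the set $A$ contains $\gg M^2R^{-4}$ such progressions.

Let $T$ be the shift on $\mathbb Z/(k+1)M\mathbb Z$, and put $\nu(m)=\mu\big(\bigcap_{j=0}^kT^{-jm}A\big)$. There is no wraparound for $1\le m\le M$, and $\sum_{1\le m<M}\nu(m)\gg MR^{-4}$. With $N=M^{1/c}$, it follows that
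$$\int_1^N\nu(\lfloor t^c\rfloor)\,dt\gg NR^{-4}.$$
Take $\gamma$ smaller than the exponent in Theorem D. Summing that theorem dyadically gives $\sum_{n\le N}\Lambda(n)\nu(\lfloor n^c\rfloor)\gg NR^{-4}$. Higher prime powers contribute $O(N^{2/3})$. So $\nu(\lfloor p^c\rfloor)>0$ for some prime $p\le N$, a contradiction. ∎

## 7. The superpolynomial function

Write $v=\log t$ and $u=\log v$. Let $\lambda:\mathbb R\to\mathbb R$ be smooth, with
$$|\lambda^{(i)}|\le1\qquad\text{for all }i\ge1.\tag{11}$$
Put $a(t)=t^{\lambda(u)}=e^{\varphi(v)}$, where $\varphi(v)=v\lambda(\log v)$. Then
$$c:=\varphi'(v)=\lambda+\lambda',\qquad\epsilon:=\varphi''(v)=\frac{\lambda'+\lambda''}{v},\qquad\varphi^{(i)}(v)\ll_iv^{1-i}\quad(i\ge2).$$

For an integer $C\ge5$, let $\mathcal A_C$ be the set of all pairs $(N,a)$, arising from any such $\lambda$, for which $N\ge3$ and
$$C\le\lambda(u)\le C+2,\qquad\epsilon\ge v^{-3/2}\qquad\text{for }t\in[N,2N].$$
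The local exponent $c$ may be an integer. The lower bound on $\epsilon$ compensates for this.

**Lemma 8.** *Each $\mathcal A_C$ is regular, with $d=C+3$ and $\kappa=1$.*

*Proof.* We have $C-1\le c\le C+3$, and (R1) is immediate. Since $\Theta=d/dv$, every polynomial $S$ of bounded degree and bounded coefficients satisfies
$$S(\Theta)a^j=a^j\Big(S(jc)+\tfrac12j\epsilon S''(jc)+O(v^{-2})\Big)\qquad(1\le j\le r).\tag{12}$$

Let $\Omega$ be the left side of (R2). Put $x_j=q_ja(t)^j$, so that $\max_{j\ge1}|x_j|\asymp\|Q\|$. Define
$$P(z)=(z)_d^2,\qquad S_j(z)=P(z)\prod_{1\le i\le r,\ i\ne j}(z-ic).$$
Freezing $c$ at the point $t$ under consideration, we have $|S_j(\Theta)(Q\circ a)(t)|\ll\Omega$.

For $j\ge2$ we have $jc\ge2C-2\ge d$, so $|S_j(jc)|\gg1$. By (12),
$$|x_j|\ll\Omega+\epsilon\|Q\|\qquad(j\ge2).$$
Now apply (12) to $S_1$, using these bounds and $\epsilon\ll1/v$. This gives
$$|x_1|\,\big|S_1(c)+\tfrac12\epsilon S_1''(c)\big|\ll\Omega+v^{-2}\|Q\| .$$

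Let $\vartheta$ be the distance from $c$ to the nearest root of $P$. All roots of $P$ are double, and $P\ge0$. Hence, for a constant $c_1>0$,
$$P(c)\ge c_1\vartheta^2,\qquad P''(c)\ge c_1-O(\vartheta),\qquad P(c),\,P'(c)\ll\vartheta .$$
The other factor of $S_1$ has modulus $\asymp1$ at $c$. Since $\epsilon\vartheta\le\epsilon^{1/2}(\vartheta^2+\epsilon)$, it follows for large $N$ that
$$\big|S_1(c)+\tfrac12\epsilon S_1''(c)\big|\gg\vartheta^2+\epsilon\ge\epsilon .$$
Altogether, $\epsilon\|Q\|\ll\Omega+v^{-2}\|Q\|$. As $\epsilon\ge v^{-3/2}$, this proves (R2). ∎

**Lemma 9.** *Let $\omega$ be nondecreasing and unbounded. There is a real-analytic $\lambda$ satisfying (11) such that $\lambda\to\infty$ and, for large $u$,*
$$\lambda\le\omega,\qquad\lambda'>0,\qquad\lambda'+\lambda''\ge u^{-2}.$$
*Moreover, $a(t)=t^{\lambda(\log\log t)}$ lies in a translation-invariant Hardy field.*

*Proof.* Every continuous function is eventually exceeded by a smooth function lying in a Hardy field ([S, Bos]; see [ADH, Theorem 5.1]). Choose such a function $E$ that exceeds every iterated exponential and whose inverse $\lambda_0$ satisfies $\lambda_0\le\omega-1$ eventually. We may assume that its Hardy field contains $\mathbb R(x)$ and is closed under $\exp$ and $\log$.

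Following Sjödin, put $y_0=E$ and $y_{n+1}=y_n'/y_n$. Each $y_n$ exceeds every iterated exponential. Otherwise it would eventually be bounded by one, and repeated integration would bound $E$ by one as well.

In a Hardy field, a function that tends to $0$ has derivative tending to $0$. Applied to $1/\log y_n$, this gives $y_{n+1}\le(\log y_n)^2$ eventually.

The functions $z_n=y_n\circ\lambda_0$ satisfy
$$z_0=u,\qquad z_{n+1}=\frac{z_n'}{\lambda_0'z_n}.\tag{13}$$
In the list
$$e^u,\ z_0,\ z_1,\ z_2,\ \dots,\ \lambda_0,\tag{14}$$
every entry tends to infinity and eventually exceeds every fixed power of each later entry. By (13), $\lambda_0'=1/(uz_1)$ and $z_n'=z_nz_{n+1}/(uz_1)$. Consequently,
$$\lambda_0'=u^{-1+o(1)},\qquad\lambda_0^{(i)}\ll_iu^{1/2-i}\quad(i\ge1).$$

*Smoothing.* Fix a real, even Schwartz function $\zeta$ whose Fourier transform $\int\zeta(u)e^{-i\xi u}\,du$ is supported in $[-1,1]$ and equals $1$ near $0$. Extend the germ $\lambda_0$ smoothly to $\mathbb R$, so that it is constant near $-\infty$ and $|\lambda_0'|\le1/\|\zeta\|_1$. Put $\lambda=\lambda_0*\zeta$.

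Then $\lambda$ is analytic and $|\lambda'|\le1$. Bernstein's inequality gives (11). All moments of $\zeta$ of positive order vanish, so Taylor's theorem gives
$$(\lambda-\lambda_0)^{(i)}(u)\ll_{i,A}u^{-A}\qquad\text{for all }i\ge0\text{ and }A>0.$$
This proves the stated inequalities for $\lambda$.

Redefine the $z_n$ by (13) with $\lambda$ in place of $\lambda_0$. The old $z_n$, the function $\lambda_0'$, and their reciprocals have polynomially bounded derivatives of all orders. By induction on $n$, each $z_n$ and all its derivatives therefore change by $O(u^{-A})$, for every $A$. So the growth relations in (14) persist, with $\lambda$ in place of $\lambda_0$.

*The Hardy field.* Every nonzero real polynomial in the entries of (14) has a dominant monomial. Thus these entries are algebraically independent. They generate a field $\mathcal K$ of germs in $t$ whose nonzero elements have the form $\pm t^{o(1)}$. By (13), $\mathcal K$ is closed under $\Theta=e^{-u}\,d/du$.

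Put $W_i=t^ia^{(i)}/a$. Then
$$W_0=1,\qquad W_1=\lambda+\frac1{uz_1},\qquad W_{i+1}=(W_1-i)W_i+\Theta W_i .$$
By induction, for $i\ge1$ the element $W_i\in\mathcal K$ involves $z_i$ and no later $z_n$. Hence $W_1,W_2,\dots$ are algebraically independent.

For fixed $i\ge0$ and $h\in\mathbb R$, Taylor's theorem gives the asymptotic expansion
$$\frac{a^{(i)}(t+h)}{a(t)}\sim\sum_{j\ge0}\frac{h^j}{j!}\,t^{-i-j}W_{i+j}.$$
Let $\Pi$ be a nonzero real homogeneous polynomial of degree $n$, in finitely many variables indexed by pairs $(i,h)$. Substituting, we obtain
$$a(t)^{-n}\,\Pi\big((a^{(i)}(t+h))_{i,h}\big)\sim\sum_{l\ge0}t^{-l}\,\Pi_l(W_1,W_2,\dots)$$
for certain polynomials $\Pi_l$.

Some $\Pi_l$ is nonzero. Otherwise, formally setting $t=1$ and $W_j=P^{(j)}(0)$ would give $\Pi((P^{(i)}(h))_{i,h})=0$ for every polynomial $P$ with $P(0)=1$. By homogeneity and continuity this would hold for every $P$, and Hermite interpolation would force $\Pi=0$.

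Therefore $\Pi((a^{(i)}(t+h))_{i,h})=\pm a(t)^nt^{-l+o(1)}$ for some $l$. Since $a$ exceeds every power of $t$, any nonzero polynomial in the germs $a^{(i)}(t+h)$ is dominated by its top homogeneous part. In particular, it is eventually nonzero. These germs thus generate a field that is closed under differentiation and translation. ∎

*Proof of Theorems A and B.* By Lemma 8 and Theorem D, for each $C\ge5$ there is $N_C$ such that
$$\|\mathcal D(I)\|_1\le N(\log N)^{-2}$$
for both weights, whenever $(N,a)\in\mathcal A_C$, $\ N\ge N_C$, $\ I\subset[N,2N]$ and $\max_j|b_j|\le C$. The threshold $N_C$ depends neither on the system nor on $\lambda$. We may assume that $N_C$ increases to infinity.

For large $u$, put $\omega(u)=\max\{C:N_C\le e^{e^u}\}$. Take $\lambda$ and $a$ from Lemma 9. Then $a$ is analytic, grows faster than every polynomial, and lies in a translation-invariant Hardy field. It is eventually increasing and convex, since $ta'/a=c$ and $t^2a''/a=c(c-1)+\epsilon$.

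Fix $\Phi$, let $N$ be large, and put $C=\lfloor\lambda(\log\log N)\rfloor$. Then $(N,a)\in\mathcal A_C$ and $C\ge\max_j|b_j|$. Also $C\le\omega(\log\log N)$, so $N\ge N_C$. The hypothesis of Lemma 7 therefore holds, and both theorems follow. ∎

## References

[ADH] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Filling gaps in Hardy fields*, arXiv:2308.02446.

[AS] D. Altman, M. Sawhney, *On polynomial progressions via transference*, preprint, 2025.

[Be] V. Bergelson, *Weakly mixing PET*, Ergodic Theory Dynam. Systems 7 (1987).

[BMR] V. Bergelson, J. Moreira, F. K. Richter, *Multiple ergodic averages along functions from a Hardy field: convergence, recurrence and combinatorial applications*, Adv. Math. 443 (2024).

[Bos] M. Boshernitzan, *Hardy fields and existence of transexponential functions*, Aequationes Math. 30 (1986).

[Bou] J. Bourgain, *Double recurrence and almost sure convergence*, J. Reine Angew. Math. 404 (1990).

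[D1] L. Daskalakis, *Pointwise ergodic theorems for non-conventional bilinear averages along $(\lfloor n^c\rfloor,-\lfloor n^c\rfloor)$*, arXiv:2503.03976.

[D2] L. Daskalakis, *Ergodic theorems for bilinear averages, Roth's theorem and corners along fractional powers*, arXiv:2504.18307.

[DMW] L. Daskalakis, M. Mirek, M. Wierdl, *Pointwise ergodic theorems along sequences of intermediate growth*, arXiv:2609.13626.

[F1] N. Frantzikinakis, *Multiple recurrence and convergence for Hardy sequences of polynomial growth*, J. Anal. Math. 112 (2010).

[F2] N. Frantzikinakis, *Some open problems on multiple ergodic averages*, Bull. Hellenic Math. Soc. 60 (2016); arXiv:1103.3808.

[FK] N. Frantzikinakis, B. Kuca, *Joint ergodicity for commuting transformations and applications to multiple recurrence*, Invent. Math. 239 (2025).

[FoK] J. Fornal, B. Krause, *Double recurrence and almost sure convergence: primes and weighted theory*, arXiv:2603.22203.

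[Fra] A. Fragkos, *Pointwise ergodic theorems along $\lfloor p^c\rfloor$ for every $c>1$*, arXiv:2611.02465.

[Fu] H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Anal. Math. 31 (1977).

[FW] N. Frantzikinakis, M. Wierdl, *A Hardy field extension of Szemerédi's theorem*, Adv. Math. 222 (2009).

[GT1] B. Green, T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).

[GT2] B. Green, T. Tao, *New bounds for Szemerédi's theorem, III*, Mathematika 63 (2017).

[HK] B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005).

[HSY] W. Huang, S. Shao, X. Ye, *Pointwise convergence of multiple ergodic averages and strictly ergodic models*, J. Anal. Math. 139 (2019).

[KM] Z. Kelley, R. Meka, *Strong bounds for 3-progressions*, FOCS 2023.

[KT] A. Koutsogiannis, K. Tsinas, *Ergodic averages for sparse sequences along primes*, J. Mod. Dyn. 22 (2026).

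[Lei] A. Leibman, *Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold*, Ergodic Theory Dynam. Systems 25 (2005).

[Len] J. Leng, *Efficient equidistribution of nilsequences*, arXiv:2312.10772.

[LSS1] J. Leng, A. Sah, M. Sawhney, *Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm*, arXiv:2402.17994.

[LSS2] J. Leng, A. Sah, M. Sawhney, *Improved bounds for Szemerédi's theorem*, arXiv:2402.17995.

[M] H. Mousavi, *Polynomial configurations and pointwise averages along Piatetski-Shapiro sequences*, arXiv:2609.01847.

[O] OpenAI, *Pointwise multiple ergodic averages for mixing transformations*, preprint, 2026, github.com/openai/math.

[PP] S. Peluse, S. Prendiville, *Quantitative bounds in the nonlinear Roth theorem*, Invent. Math. 238 (2024).

[PSS] S. Peluse, A. Sah, M. Sawhney, *Effective bounds for Roth's theorem with shifted square common difference*, preprint, 2023.

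[R] K. Ramachandra, *Some problems of analytic number theory*, Acta Arith. 31 (1976).

[S] G. Sjödin, *Hardy-fields*, Ark. Mat. 8 (1970).

[WZ] T. D. Wooley, T. D. Ziegler, *Multiple recurrence and convergence along the primes*, Amer. J. Math. 134 (2012); arXiv:1001.4081.

[Z] T. Ziegler, *Universal characteristic factors and Furstenberg averages*, J. Amer. Math. Soc. 20 (2007).
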